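\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Hydrodynamic Limit for an Anharmonic Chain with Conservative Noise:
Optimal Entropy Bound and Superquadratic Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
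We consider a chain of $N$ anharmonic oscillators, fixed at one end and pulled at the other, whose neighbouring particles exchange momenta at rate $\gamma$. As long as the Euler equations have a smooth solution, we prove that the relative entropy with respect to the local Gibbs measure is $O(\sqrt{N/\gamma}+\gamma)$. For potentials of quadratic growth with regular tails this gives the hydrodynamic limit, with a rate, whenever $N^{-1}\ll\gamma\ll N$. The harmonic chain shows that this range cannot be enlarged, and that the entropy bound is optimal for $N^{-1}\le\gamma\le N^{1/3}$. The same bound holds for superquadratic potentials, including the Fermi--Pasta--Ulam--Tsingou chain, if $\gamma$ exceeds a constant independent of $N$. For any fixed $\gamma>0$ it holds for them up to a positive time.
\end{abstract}

\section{Introduction}

This paper concerns the passage from a chain of $N$ anharmonic oscillators to the Euler equations in Lagrangian coordinates. One end of the chain is fixed, a slowly varying tension acts on the other, and neighbouring particles exchange their momenta at rate $\gamma$. Braxmeier-Even and Olla \cite{beo} proved that, under hyperbolic scaling, the profiles of elongation, momentum and energy converge to the solution of the Euler system. They used the relative entropy method of Yau \cite{yau}, as Olla, Varadhan and Yau \cite{ovy} had done for a gas with weak noise. Their theorem has three limitations.
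\begin{enumerate}[A)]
\item Local equilibrium is obtained by compactness, from the description of stationary states in \cite{ffl}. There is no rate of convergence, and $\gamma$ is fixed.
\item The energy current must be bounded by the energy. This excludes the quartic Fermi--Pasta--Ulam--Tsingou (FPUT) potential.
\item The macroscopic solution must be smooth.
\end{enumerate}
We remove A). We remove B) for large $\gamma$ or for short times. We do not remove C).

The difficulty in A) is that the noise does not act on the elongations, so it has no spectral gap. We replace the ergodic theorem by an explicit fluctuation--dissipation relation, built from a one-dimensional Stein equation \cite{stein}. It reduces the entropy production to quadratic terms, which the noise can average. The resulting entropy bound is of order $\sqrt N$ for fixed $\gamma$, and we show that this order is attained.

The closest quantitative result known to us is due to Xu \cite{xu}. It concerns a chain without energy conservation, with noise on the elongations and anharmonicity $\epsilon_N\to0$, and gives the bound $\max\{\epsilon_N^{6/5}\gamma^{-1/5}N^{4/5},\gamma\}$. Our treatment of the quadratic terms follows the flow and concentration method of Jara and Menezes \cite{jm}. For the present noise, Hayashi and Olla \cite{ho} prove replacement lemmas without a spectral gap, in equilibrium and for vanishing anharmonicity. Correctors in the relative entropy method go back to \cite{fuy}; see \cite{simon} for a harmonic chain. Ours resembles a change of variables used in viscoelasticity \cite{pego}.

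Limitation B) is the analogue for chains of the large velocity problem, which was avoided in \cite{ovy} by changing the kinetic energy. Here we keep the Hamiltonian. The noise averages the currents over blocks of length $\sqrt{N\gamma}$, and heating one such block costs an entropy of that order. For large $\gamma$ this exceeds the total relative entropy, so no block should become hot. To prove it we use a pathwise form of the relative entropy method, in which the errors have exponential tails.

As for C), the results beyond shocks that we know of, such as \cite{fritz,mo}, concern chains without energy conservation and with a strong noise. For the present model the problem remains open.

\section{The Model and the Main Theorem}

A configuration is $\omega=(r_i,p_i)_{1\le i\le N}\in\R^{2N}$. Here $p_i$ is the momentum of particle $i$, and $r_i$ is the elongation of the spring joining it to particle $i-1$. We set
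\[
e_i=\tfrac12p_i^2+V(r_i),\qquad \cH=\sum_{i=1}^Ne_i,\qquad \zeta_i=(r_i,p_i,e_i),\qquad \nabla p_i=p_i-p_{i-1}.
\]
The boundary conditions are expressed by the conventions $p_0=0$ and $V'(r_{N+1})=\tau(t)$. Let $\pi_j$ exchange $p_{j-1}$ and $p_j$. The process $\omega_t$ has generator $N\cG_t=NL_t+N\gamma S$, where
\[
L_t=\sum_{i=1}^N\Big(\nabla p_i\,\partial_{r_i}+\big(V'(r_{i+1})-V'(r_i)\big)\partial_{p_i}\Big),
\qquad Su=\sum_{j=2}^N(u\circ\pi_j-u).
\]
The rate $\gamma>0$ may depend on $N$.

Throughout, $V\in C^2(\R)$ is nonnegative and there is a constant $K$ such that
\begin{equation}\label{V}
r^2\le KrV'(r),\quad |V'(r)|\le KV(r),\quad V(r)|V''(r)|\le KV'(r)^2\qquad\text{for }|r|\ge K.
\end{equation}
Convexity is not required. In part of the results we also assume
\begin{equation}\label{Q}
V'(r)^2\le K(1+V(r)),\qquad r\in\R,
\end{equation}
which makes the energy current $p_{i-1}V'(r_i)$ bounded by the local energy.

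For a tension $\sigma\in\R$, a velocity $v\in\R$ and an inverse temperature $\beta=1/\theta>0$, the one-site Gibbs measure is
\[
\nu_{\sigma,v,\beta}(dr\,dp)=Z(\sigma,\beta)^{-1}e^{-\beta h}\,dr\,dp,\qquad
h=V(r)-\sigma r+\tfrac12(p-v)^2 .
\]
Let $\mathfrak r(\sigma,\beta)$ be the mean of $r$, and $\mathfrak e(\sigma,\beta)$ the mean of $V(r)+\frac12(p-v)^2$. The mean of $\zeta$ is then $\mathfrak u=(\mathfrak r,v,\mathfrak e+v^2/2)$. The Euler system on $[0,1]\times[0,T]$ reads
\begin{equation}\label{euler}
\begin{gathered}
\partial_t\mathfrak r=\partial_xv,\qquad \partial_tv=\partial_x\sigma,\qquad
\partial_t(\mathfrak e+v^2/2)=\partial_x(\sigma v),\\
v(0,t)=0,\qquad \sigma(1,t)=\tau(t).
\end{gathered}
\end{equation}
We fix a solution $(\sigma,v,\beta)\in C^2([0,1]\times[0,T])$ with $\beta>0$. Let $g_t$ be the density of the local Gibbs measure, that is, of the product of the one-site measures with parameters $(\sigma,v,\beta)(i/N,t)$. The process starts from $g_0$. For a Lipschitz function $J$, with $\|J\|=\sup|J|+\mathrm{Lip}(J)$, put
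\[
\mathcal D_N(J,t)=\Big|\frac1N\sum_{i=1}^NJ\Big(\frac iN\Big)\zeta_i(t)-\int_0^1J(x)\,\mathfrak u(x,t)\,dx\Big|.
\]

\begin{theorem}[Main Theorem]\label{main}
There are constants $C$ and $\gamma_0\ge1$, depending only on $V$, $T$ and the solution, such that
\[
\E\,\mathcal D_N(J,t)\le C\|J\|\Big((N\gamma)^{-1/4}+(\gamma/N)^{1/2}\Big),\qquad 0\le t\le T,
\]
in each of the following cases:
\begin{enumerate}[(i)]
\item $V$ satisfies \eqref{V} and \eqref{Q}, and $\gamma>0$ is arbitrary;
\item $V$ satisfies \eqref{V}, and $\gamma\ge\gamma_0$.
\end{enumerate}
Moreover:
\begin{enumerate}[(iii)]
\item[(iii)] if $V$ satisfies \eqref{V} and $\gamma<\gamma_0$, then $\E\,\mathcal D_N(J,t)\le C\|J\|N^{-1/4}$ for $0\le t\le T\gamma/\gamma_0$.
\end{enumerate}
\end{theorem}

In case (i) the hydrodynamic limit therefore holds whenever $N\gamma_N\to\infty$ and $\gamma_N/N\to0$. Neither condition can be dropped.

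\begin{theorem}[Range of the noise]\label{range}
Let $V(r)=r^2/2$ and $\tau=0$. Then $\mathcal D_N(J,t)\to0$ in probability, for all smooth solutions of \eqref{euler} and all $J$ and $t$, if and only if $N\gamma_N\to\infty$ and $\gamma_N/N\to0$.
\end{theorem}

\begin{remark}
Condition \eqref{V} holds for every nonnegative, nonconstant polynomial, in particular for the FPUT potentials, and for $\cosh r$. Both \eqref{V} and \eqref{Q} hold if $V''$ lies between two positive constants outside a compact set. The qualitative theorem of \cite{beo} does not ask for the regularity of the tails contained in \eqref{V}.
\end{remark}

\begin{remark}
When \eqref{Q} fails and $\gamma<\gamma_0$, we do not reach the whole interval of smoothness. The optimality proved in Section \ref{sec:opt} concerns the range of $\gamma$ and the entropy bound. We do not claim that the rate for $\mathcal D_N$ is optimal.
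\end{remark}

\section{The Hydrodynamic Limit}

We write $A\lesssim B$, or $A=O(B)$, when $|A|\le CB$ with $C$ depending only on $V$, $T$ and the solution. Condition \eqref{V} gives $r^2+|V'(r)|\lesssim1+V(r)$.

\subsection{The Relative Entropy}

The Hamiltonian flow and the exchanges preserve Lebesgue measure, so $\omega_t$ has a density $f_t$. Its relative entropy with respect to $g_t$ is
\[
H_N(t)=\int f_t\log\frac{f_t}{g_t}\,d\omega=\E\log\frac{f_t}{g_t}(\omega_t).
\]

\begin{theorem}[Relative entropy]\label{entropy}
In cases (i) and (ii) of Theorem \ref{main},
\[
H_N(t)\le C\big(\sqrt{N/\gamma}+\gamma\big),\qquad 0\le t\le T .
\]
In case (iii), $H_N(t)\le C\sqrt N$ for $0\le t\le T\gamma/\gamma_0$. In all cases $H_N(t)\le CN$.
\end{theorem}

We recall the entropy inequality $\int Af\le\int f\log(f/g)+\log\int e^Ag$. To deduce Theorem \ref{main}, let $\|J\|\le1$ and let $A$ be one component of $\sum_iJ(i/N)(\zeta_i-\mathfrak u(i/N,t))$. Under $g_t$ the terms are independent and centred, with uniform exponential moments. Hence $\E|A|\le s^{-1}(H_N(t)+\log2+Cs^2N)$ for all small $s>0$. Taking $s$ a small multiple of $\sqrt{(1+H_N(t))/N}$ gives
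\[
\E\,\mathcal D_N(J,t)\lesssim\sqrt{(1+H_N(t))/N},
\]
and Theorem \ref{main} follows.

\subsection{Time Evolution of the Relative Entropy}

In this section we prove Theorem \ref{entropy}, assuming Theorem \ref{oneblock} below. We use the energy bound of Lemma \ref{energy}: along every trajectory,
\begin{equation}\label{enb}
\cH(\omega_t)\lesssim N+\cH(\omega_0),\qquad t\le T .
\end{equation}
A family $G_j(t,\omega)$, $2\le j\le N$, is called \emph{odd} if $G_j\circ\pi_j=-G_j$ for each $j$. The next lemma takes the place of the usual differential inequality for the entropy. It is a variant of the Feynman--Kac bound in \cite[Appendix 1]{kl}.

\begin{lemma}\label{FK}
Let $(G_j)$ be bounded, measurable and odd, and let $U=\sum_j\big(G_j-G_j^2/(N\gamma)\big)$. For every $t$ and every probability density $\rho$, the random variable
\[
\Xi_t[\rho]=\log\rho(\omega_t)-\log g_0(\omega_0)+\int_0^tU_s(\omega_s)\,ds
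\]
satisfies $\E\,e^{\Xi_t[\rho]/2}\le1$. In particular $\PP(\Xi_t[\rho]\ge x)\le e^{-x/2}$ and $\E\,\Xi_t[\rho]^+\le2$.
\end{lemma}

\begin{proof}
For $u\in L^2(d\omega)$, oddness gives
\[
\int G_ju^2=\frac12\int G_j\big(u^2-u^2\circ\pi_j\big)\le\|u-u\circ\pi_j\|_2\|G_ju\|_2
\le N\gamma\|u-u\circ\pi_j\|_2^2+\frac{\|G_ju\|_2^2}{N\gamma}.
\]
Since $\int uSu=-\frac12\sum_j\|u-u\circ\pi_j\|_2^2$, the bounded symmetric operator $N\gamma S+U_s/2$ is nonpositive.

Let $Q_tu(\omega)=\E_\omega[e^{\frac12\int_0^tU}u(\omega_t)]$, and let $T_t$ be the unitary operator of composition with the Hamiltonian flow from time $0$ to time $t$. By Duhamel's formula, $\tilde Q_t=Q_tT_t^{-1}$ solves
\[
\partial_t\tilde Q_t=\tilde Q_t\,T_t(N\gamma S+U_t/2)T_t^{-1},\qquad \tilde Q_0=I.
\]
Thus $\|\tilde Q_t^*u\|_2$ is nonincreasing, and $Q_t$ is a contraction. Finally, $\E\,e^{\Xi_t[\rho]/2}=\int\sqrt{g_0}\,Q_t\sqrt\rho\le1$.
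\end{proof}

Take $G_j=0$ and $\rho=f_t$, and use \eqref{enb} and $|\log g_t|\lesssim N+\cH$. We obtain, for every event $A$,
\begin{equation}\label{crude}
\E\Big[\one_A\log\frac{f_t}{g_t}(\omega_t)\Big]\le2+C\,\E\big[\one_A(N+\cH(\omega_0))\big].
\end{equation}
In particular $H_N(t)\lesssim N$.

We now choose the length of the blocks. Let $\Gamma\ge\gamma$ be a parameter with $1/N\le\Gamma\le\eps_0N$, where $\eps_0>0$ is a small constant. Set
\[
\ell=\lceil\sqrt{N\Gamma}\rceil,\qquad \cE=\sqrt{N/\Gamma}+\Gamma .
\]
Then $\gamma\le\ell\le2\sqrt{\eps_0}N$ and $\ell^2\le4N\Gamma$, and $\cE$ is comparable to $N/\ell+\ell^2/N$.

It is convenient to flatten the temperature near the ends of the chain. Choose a $C^2$ map $\eta:[0,1]\to[0,1]$ equal to the identity on $[\ell/N,1-\ell/N]$, with $\eta'(0)=\eta'(1)=0$, $|\eta'|\lesssim1$ and $|\eta''|\lesssim N/\ell$. Let $\hat g_t$ be the product density with parameters
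\[
\sigma_i=\sigma(i/N,t),\qquad v_i=v(i/N,t),\qquad \beta_i=1/\theta_i=\beta(\eta(i/N),t).
\]
With $D=\{i:\min(i,N-i)\le\ell+1\}$, we have
\begin{equation}\label{layer}
|\beta_i-\beta(i/N,t)|+|\dot\beta_i-\partial_t\beta(i/N,t)|\lesssim\frac\ell N\one_D(i).
\end{equation}
Expanding $\log Z$ to second order in $\beta$ gives, for $\eps_0$ small,
\begin{equation}\label{compare}
\log\int g_t^3\hat g_t^{-2}\lesssim\sum_i|\beta_i-\beta(i/N,t)|^2\lesssim\ell^3/N^2\lesssim\cE .
\end{equation}

The following static estimate is proved in Section \ref{sec:ob}. In it, $F$ is the corrector, $\cQ$ measures the fluctuations of block averages, and $\cB$ is the contribution of hot blocks.

\begin{theorem}[Quantitative one block estimate]\label{oneblock}
There are constants $\eps_0,\delta\in(0,1)$ and $C$ with the following property. For all $N,\gamma,\Gamma$ as above, there exist a $C^1$ function $F$, locally bounded functions $\cQ,\cB\ge0$, and a locally bounded odd family $(G_j)$, all functions of $(t,\omega)$, such that, with $\Psi=-\log\hat g-F$:
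\begin{enumerate}[(a)]
\item $|F|+|\log(\hat g/g)|\le\cQ$, and $\log\int(e^{2\delta\cQ_t}+e^{2|F_t|})\hat g_t\le C\cE$;
\item $(\partial_t+N\cG_t)\Psi\le\sum_jG_j+\cQ+C(1+\gamma)\cB$, and $\sum_jG_j^2\le\ell^2\cQ$;
\item $\cB\le C(N+\cH)^{3/2}$, and $\cB=0$ whenever $\cQ<\ell$; under \eqref{Q}, $\cB\le2\cQ$;
\item $|\Psi\circ\pi_j-\Psi|\le C(N+\cH)/N$, and $\sum_j(\Psi\circ\pi_j-\Psi)^2\le C(N+\cH)(\ell+\cQ)/N^2$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{entropy}]
\emph{Step 1: a pathwise inequality.}
Let $\Omega_0=\{\cH(\omega_0)\le C_0N\}$, with $C_0$ so large that $\PP(\Omega_0^c)\le e^{-N}$. By \eqref{crude}, the event $\Omega_0^c$ contributes $O(1)$ to $H_N(t)$. We work on $\Omega_0$ and write $\E_0=\E[\one_{\Omega_0}\,\cdot\,]$.

By \eqref{enb}, on $\Omega_0$ the trajectory stays in a compact set $\{\cH\le C_1N\}$. Multiplying $G_j$ by the indicator of this set makes it bounded and keeps it odd, so Lemma \ref{FK} applies. On $\Omega_0$,
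\[
\Psi_t(\omega_t)=\Psi_0(\omega_0)+\int_0^t(\partial_s+N\cG_s)\Psi_s(\omega_s)\,ds+\mathfrak M_t ,
\]
where the martingale $\mathfrak M$ is the compensated sum of the jumps of $\Psi$. From now on all functions are evaluated along the trajectory. Define
\[
X_0=\log\frac{g_0}{\hat g_0}-F_0,\qquad
X_t=X_0+\int_0^t\Big(\frac{5\Gamma}\gamma\cQ_s+C(1+\gamma)\cB_s\Big)ds+\mathfrak M_t .
\]
By (b), the integrand dominates $(\partial_s+N\cG_s)\Psi-U$. Hence, for every probability density $\rho$,
\[
\log(\rho/\hat g_t)-F_t\le X_t+\Xi_t[\rho].
\]
We apply this twice. First take $\rho$ proportional to $\hat g_te^{F_t+\delta\cQ_t}$; by (a) and the Cauchy--Schwarz inequality, the normalising constant is at most $e^{C\cE}$. Then take $\rho=f_t$. Writing $\Xi_t$ and $\Xi'_t$ for the two resulting variables, we get
\begin{align}
\delta\cQ_t&\le X_t+\Xi_t+C_2\cE,\label{P1}\\
\log(f_t/g_t)&\le X_t+\Xi'_t+\cQ_t.\label{P2}
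\end{align}
Also, by \eqref{compare} and (a),
\begin{equation}\label{X0}
\E\,e^{X_0/2}\le\Big(\int g_0^3\hat g_0^{-2}\Big)^{1/2}\Big(\int e^{-F_0}\hat g_0\Big)^{1/2}\le e^{C\cE}.
\end{equation}

\emph{Step 2: cases (ii) and (iii).}
Take $\Gamma=\max(\gamma,\gamma_0)$ and $T_*=T\gamma/\Gamma$. We must show that $H_N(t)\lesssim\cE$ for $t\le T_*$. Since $H_N\lesssim N$, we may assume $\Gamma\le\eps_1N$ for a small constant $\eps_1\le\eps_0$. Then $\ell\ge\sqrt N$ and
\[
\cE/\ell\le\gamma_0^{-1}+\sqrt{\eps_1}.
\]
The constants $\gamma_0\ge1$ and $\eps_1$ are fixed at the end of this step. For now we require only $C_2\cE\le\delta\ell/4$.

Let $t_*=\inf\{t:X_t\ge\delta\ell/2\}$. If $s<t_*$ and $\cB_s\ne0$, then $\cQ_s\ge\ell$ by (c), and \eqref{P1} forces $\Xi_s\ge\delta\ell/4$. Therefore
\begin{equation}\label{hot}
\E_0\int_0^{t_*\wedge T_*}(1+\gamma)\cB_s\,ds\lesssim N^{5/2}e^{-\delta\ell/8}\lesssim N^{-1}.
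\end{equation}
Put $z(t)=\E_0X_{t\wedge t_*}$. Since $X_{t_*}\ge0$, we have $\E_0[\one_{t<t_*}X_t]\le z(t)$. Optional stopping and \eqref{P1}, \eqref{X0}, \eqref{hot} give
\[
z(t)\le C\cE+\frac{5\Gamma}{\delta\gamma}\int_0^t\big(z(s)+C\cE\big)ds,\qquad t\le T_*.
\]
As $T_*\Gamma/\gamma=T$, Gronwall's lemma yields $z(t)\le C\cE$. Then \eqref{P1} and \eqref{P2} give
\[
\E_0\big[\one_{t<t_*}\log(f_t/g_t)\big]\le C\cE .
\]
By \eqref{crude}, it remains to prove that
\begin{equation}\label{stop}
\PP(\Omega_0\cap\{t_*\le T_*\})\lesssim\cE/N .
\end{equation}

By (d), the jumps of $\mathfrak M$ on $\Omega_0$ are $O(1)$, and its predictable quadratic variation grows at a rate $O(\gamma(\ell+\cQ_t))$. So, for $0<\lambda\le1$, the process
\[
\one_{\Omega_0}\exp\Big(\lambda\mathfrak M_t-C\lambda^2\gamma\int_0^t(\ell+\cQ_s)ds\Big)
\]
is a supermartingale. Take $\lambda=\eps/\Gamma$ with $\eps\in(0,1)$. Outside an event of probability $e^{-\eps^2\ell/\Gamma}$ we then have
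\[
\mathfrak M_t\le\eps\ell+C\eps\int_0^t(\ell+\cQ_s)\,ds\qquad\text{for all }t\le T_* .
\]
By Jensen's inequality, $\bar\Xi=T_*^{-1}\int_0^{T_*}\Xi_s^+ds$ satisfies $\E e^{\bar\Xi/2}\le2$. Using also \eqref{X0} and \eqref{hot}, we see that outside a further event of probability $3e^{-\eps\ell/2}+O(1/N)$,
\[
\bar\Xi\le\eps\ell,\qquad X_0\le C\cE+\eps\ell,\qquad\int_0^{t_*\wedge T_*}(1+\gamma)\cB_s\,ds\le1 .
\]
On the part of $\Omega_0$ where all these bounds hold, \eqref{P1} gives
\[
X_t\le C(\cE+\eps\ell)+C\frac\Gamma\gamma\int_0^tX_s\,ds,\qquad t\le t_*\wedge T_* .
\]
Hence $X_t\le C_3(\cE+\eps\ell)$ for these $t$, with $C_3$ independent of $\eps$, $\gamma_0$ and $\eps_1$. Fix $\eps<\delta/(4C_3)$. Then fix $\gamma_0$ and $\eps_1$ so that $\max(C_2,C_3)\cE\le\delta\ell/4$. With these choices $X_t<\delta\ell/2$ for $t\le t_*\wedge T_*$, which means that $t_*>T_*$. The excluded events have total probability
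\[
O\big(N^{-1}+e^{-\eps^2\sqrt{N/\Gamma}}\big)=O(\cE/N).
\]
This proves \eqref{stop}.

\emph{Step 3: case (i).}
By Step 2 we may assume $\gamma<\gamma_0$. Since $H_N\lesssim N$, we may also assume $1/N\le\gamma\le\eps_0N$. Take $\Gamma=\gamma$. By (c), $(1+\gamma)\cB\lesssim\cQ$, so
\[
\E_0X_t\le C\cE+C\int_0^t\E_0\cQ_s\,ds .
\]
Now \eqref{P1} and Gronwall's lemma give $\E_0\cQ_t\lesssim\cE$, and \eqref{P2} gives $H_N(t)\lesssim\cE$.
\end{proof}

\subsection{The one block estimate (Theorem \ref{oneblock})}\label{sec:ob}

In this section $\av\cdot$ is the expectation under a one-site Gibbs measure or under $\hat g_t$, and $\tilde X=X-\av X$. We write
\[
V_\sigma(r)=V(r)-\sigma r,\qquad a=V'(r)-\sigma,\qquad\xi=p-v .
\]
A subscript $i$ means evaluation at $(r_i,p_i)$ with the parameters $(\sigma_i,v_i,\beta_i)$.

\subsubsection{A fluctuation--dissipation relation}

Integration by parts gives $\av{au}=\theta\av{u'}$ for functions $u(r)$. Thus $\av a=0$, $\av{ar}=\theta$ and $\av{ah}=0$. Let $\kappa_1\tilde r+\kappa_2\tilde h$ be the orthogonal projection of $a$ onto the span of $\tilde r$ and $\tilde h$. The coefficients $\kappa_1,\kappa_2$ are smooth functions of $(\sigma,\beta)$. The part of the force that has to be averaged out is
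\[
W=a-\kappa_1\tilde r-\kappa_2\tilde h .
\]

\begin{lemma}\label{stein}
There is a $C^1$ function $\varphi(r;\sigma,\beta)$ with $\av\varphi=0$ and $\av{\varphi'}=-\kappa_2/2$ such that
\begin{equation}\label{fd}
W=\theta\varphi'-a\varphi+\av{\varphi'}(\xi^2-\theta).
\end{equation}
Uniformly for $(\sigma,\beta)$ in compact sets,
\[
|\varphi'|\lesssim1,\qquad|\varphi|+|\partial_\sigma\varphi|+|\partial_\beta\varphi|\lesssim1+|r| .
\]
\end{lemma}

\begin{proof}
Write $W=w(r)-\frac12\kappa_2(\xi^2-\theta)$, where $w=a-\kappa_1\tilde r-\kappa_2\tilde V_\sigma$. Then $\av w=0$ and $|w|\lesssim1+V$. The equation $\theta\varphi'-a\varphi=w$ is solved by
\begin{equation}\label{phi}
\varphi(r)=\beta e^{\beta V_\sigma(r)}\int_{-\infty}^rwe^{-\beta V_\sigma}
=-\beta e^{\beta V_\sigma(r)}\int_r^\infty we^{-\beta V_\sigma}.
\end{equation}
We estimate $\varphi$ for large positive $r$; negative $r$ is symmetric.

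By \eqref{V}, $a$ is comparable to $V'$ and $(V/V')'$ is bounded. Hence $1+V\lesssim ra$. Moreover $|a'|/a^2\lesssim1/V\to0$, so an integration by parts gives
\begin{equation}\label{mills}
\int_r^\infty e^{-\beta V_\sigma}\le\frac{2\theta}{a(r)}e^{-\beta V_\sigma(r)} .
\end{equation}
A second integration by parts gives $\int_r^\infty s\,a(s)e^{-\beta V_\sigma(s)}ds\lesssim re^{-\beta V_\sigma(r)}$. Thus $|\varphi|\lesssim r$. This bound used only $|w|\lesssim1+V$.

Next let $u=w/a$. Then $|u'|\lesssim1+V|V''|/V'^2\lesssim1$. Integrating by parts in \eqref{phi},
\[
\theta\varphi'(r)=a\varphi+w=-a(r)e^{\beta V_\sigma(r)}\int_r^\infty u'e^{-\beta V_\sigma},
\]
which is bounded by \eqref{mills}.

Let a dot denote a derivative in $\sigma$ or $\beta$. Then
\[
\theta\dot\varphi'-a\dot\varphi=\dot w-\dot\theta\varphi'+\dot a\varphi=O(1+V),
\]
and differentiating \eqref{phi} shows that $\dot\varphi e^{-\beta V_\sigma}\to0$ at $\pm\infty$. So $\dot\varphi$ is given by \eqref{phi} with this new right-hand side, and $|\dot\varphi|\lesssim1+|r|$.

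Finally we use that $W$ is orthogonal to $r$ and $h$. First, $0=\av{rw}=-\theta\av\varphi$. Second,
\[
\tfrac12\kappa_2\theta^2=\av{V_\sigma w}=-\theta\av{a\varphi}=-\theta^2\av{\varphi'} .
\]
This proves \eqref{fd}.
\end{proof}

The Euler equations can be expressed through $\kappa_1$ and $\kappa_2$. Let $A=(\partial_t\beta)\tilde h-\beta(\partial_t\sigma)\tilde r$. This is minus the time derivative of the logarithm of the one-site density, with $v$ frozen. By \eqref{euler},
\[
\av{Ar}=-\partial_t\mathfrak r=-\partial_xv,\qquad
\av{Ah}=-\partial_t\mathfrak e+\sigma\partial_t\mathfrak r=0 .
\]
Hence $A+\beta(\partial_xv)a$ is orthogonal to $\tilde r$ and $\tilde h$, which means that
\begin{equation}\label{kappa}
\partial_t\sigma=\kappa_1\partial_xv,\qquad\partial_t\beta=-\beta\kappa_2\partial_xv .
\end{equation}
We will use the bounded coefficients
\[
b_i=N(\beta_i-\beta_{i-1})\quad(i\ge2),\qquad c_i=\beta_i\,\partial_xv(i/N,t).
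\]
Note that $\dot c_i=O(1)$ and $c_i-c_{i-1}=O(1/N)$.

\subsubsection{Large deviations and blocks}

A function $X(t,\omega)$ is called \emph{tame} if $\log\av{e^{|X|/C}}\le C\cE$ for all $t\le T$, with a constant $C$ independent of $N,\gamma,\Gamma$. By H\"older's inequality, a sum of boundedly many tame functions is tame.

Let $(X_i)$ be independent and centred under $\hat g_t$, with $|X_i|\lesssim1+e_{i-1}+e_i$. For an interval $I$ of sites, put
\[
M_I(X)=|I|^{-1}\max_{J\subset I}\Big|\sum_{i\in J}X_i\Big|,
\]
where $J$ ranges over intervals.

\begin{lemma}\label{ld}
Let $\alpha_i=O(1)$ be deterministic.
\begin{enumerate}[(1)]
\item If $\sum|\alpha_i|\lesssim\cE$, then $\sum\alpha_i(1+e_i)$ is tame.
\item If $\sum\alpha_i^2\lesssim\cE$, then $\sum\alpha_iX_i$ is tame.
\item For some constant $C$, $\big\langle\exp\big(|I|\min(M_I,M_I^2)/C\big)\big\rangle\le2$.
\end{enumerate}
\end{lemma}

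\begin{proof}
The $e_i$ have a uniform exponential moment. So, for small $|s|$,
\[
\log\av{e^{s(1+e_i)}}\lesssim|s|,\qquad\log\av{e^{sX_i}}\lesssim s^2 .
\]
This gives (1) and (2). Doob's inequality for $\exp(s\sum X_i)$ shows that $M_I\ge x$ has probability at most $2e^{-c|I|\min(x,x^2)}$, for some $c>0$. Integrating this tail gives (3).
\end{proof}

For example, $\log(\hat g/g)$ is tame by \eqref{layer} and (2).

Partition $\{2,\dots,N\}$ into intervals $B$, called blocks, with $\ell\le|B|<2\ell$. Let $B^*$ be the set of sites of $\{1,\dots,N\}$ within distance $2\ell$ of $B$. Define
\[
E_B=\sum_{i\in B^*}(1+e_i),\qquad\chi_B=\one\{E_B\le K_0\ell\},\qquad K_0=12\sup_{N,i,t}(1+\av{e_i}).
\]
We call $B$ \emph{good} if $\chi_B=1$, and \emph{hot} otherwise. An exchange between two sites of $B^*$ does not change $\chi_B$.

Let $M_B$ be the largest value of $\ell^{-1}|\sum_{i\in J}X_i|$ over the following choices:
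\begin{itemize}
\item $J\subset B^*$ is an interval, and $X_i$ is $\tilde e_i$ or $\xi_i$;
\item $J\subset B$ is an interval, and $X_i$ is one of $a_i$, $b_ia_i$, $c_i\varphi_i$, $c_i\varphi_i'\xi_{i-1}$, $c_i\varphi'_i\xi_i$.
\end{itemize}
Each of these seven sequences is independent and centred, and $M_B$ depends only on the sites of $B^*$. Set
\[
\cM=\sum_B\ell\min(M_B,M_B^2),\qquad\cB=\sum_B(1-\chi_B)E_B^{\,d},
\]
where $d=1$ if \eqref{Q} holds and $d=3/2$ otherwise.

There are at most $N/\ell$ blocks, and they split into five classes in each of which the sets $B^*$ are disjoint. By Lemma \ref{ld}(3), $\cM$ is tame. A good block has $M_B\lesssim1$. A hot block has $\ell M_B\ge\sum_{B^*}\tilde e_i\ge E_B/2\ge\ell$. Consequently
\begin{equation}\label{blocks}
\sum_B\chi_B\ell M_B^2+\sum_BE_B\min(M_B,1)^2\lesssim\cM,\qquad\sum_B(1-\chi_B)E_B\le2\cM,
\end{equation}
and there is no hot block when $\cM<\ell$.

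A function is called \emph{negligible} if it has the form
\[
\sum_jG_j+R+O\big((1+\gamma)\cB\big),
\]
where $(G_j)$ is odd, and $R$ and $\ell^{-2}\sum_jG_j^2$ are tame. We write $A\approx A'$ when $A-A'$ is negligible. Our goal is to prove that $(\partial_t+N\cG_t)\Psi\approx0$.

\subsubsection{The entropy production and its corrector}

\begin{lemma}\label{production}
$\displaystyle(\partial_t+N\cG_t)(-\log\hat g)\approx\sum_{i=2}^N\big(c_iW_i-b_ia_i\xi_{i-1}\big).$
\end{lemma}

\begin{proof}
Put $v_0=0$ and $\sigma_{N+1}=\tau$, so that $\xi_0=a_{N+1}=0$. Then
\[
L_th_i=\xi_ia_{i+1}-\xi_{i-1}a_i+a_i(v_i-v_{i-1})+\xi_i(\sigma_{i+1}-\sigma_i).
\]
Summing by parts,
\begin{multline*}
(\partial_t+NL_t)(-\log\hat g)=-\sum_{i=2}^Nb_ia_i\xi_{i-1}
+\sum_{i=1}^N\beta_i\xi_i\big(N(\sigma_{i+1}-\sigma_i)-\dot v_i\big)\\
+\sum_{i=1}^N\Big(\beta_ia_iN(v_i-v_{i-1})-\beta_i\dot\sigma_i\tilde r_i+\dot\beta_i\tilde h_i\Big).
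\end{multline*}
By \eqref{euler}, \eqref{layer} and \eqref{kappa}, the last two sums equal $\sum_ic_iW_i$ plus a linear combination of the centred variables $\xi_i,a_i,\tilde r_i,\tilde h_i$. Its coefficients are
\[
O\big(N^{-1}+\ell N^{-1}\one_D(i)+\one_{i=N}\big),
\]
so it is tame by Lemma \ref{ld}(2). The single term $c_1W_1$ is tame as well.

For the noise, let $\Delta$ be the Neumann Laplacian on $\{1,\dots,N\}$. Then
\[
N\gamma S(-\log\hat g)=\frac{N\gamma}2\sum_i(\Delta\beta)_ip_i^2
+\sum_jN\gamma(\beta_jv_j-\beta_{j-1}v_{j-1})\nabla p_j .
\]
The choice of $\eta$ gives $|(\Delta\beta)_i|\lesssim N^{-2}+(N\ell)^{-1}\one_D(i)$, including at $i=1$ and $i=N$. So the first sum is tame by Lemma \ref{ld}(1). The second is $\sum_jG_j$ for an odd family with $\ell^{-2}\sum_jG_j^2\lesssim(\Gamma/N)\cH$, which is tame.
\end{proof}

We now construct the corrector. For $i$ in a block $B$, let
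\[
Y_i=\sum_{j\in B}\xi_j\sum_{k\in B,\,k\le j}\big(\one_{k=i}-|B|^{-1}\big).
\]
The coefficient of $\xi_j$ vanishes at the right end of $B$. For $j<N$ we have $(\partial_t+NL_t)\xi_j=N(a_{j+1}-a_j)+O(1/N)$. Denoting averages over $B$ by a bar, we get
\begin{align}
(\partial_t+NL_t)Y_i&=-N(a_i-\bar a_B)+O(\ell/N),\label{LY}\\
Y_i\circ\pi_j-Y_i&=-\one_{j\in B}\big(\one_{j=i}-|B|^{-1}\big)\nabla p_j.\label{SY}
\end{align}
Also $|Y_i|\le2\ell M_B$, so $|Y_i|\le K_1\ell$ on good blocks for some constant $K_1$.

Choose a bounded $C^1$ function $\psi$ with $|\psi'|\le1$ and $\psi(y)=y$ for $|y|\le K_1$. Put $y_i=\ell\psi(Y_i/\ell)$. Then $|y_i|\lesssim\ell\min(M_B,1)$. On a good block $y_i=Y_i$, and this remains true after any exchange $\pi_j$ with $j\in B$. With $\Phi(r)=\int_0^r\varphi$, define
\[
F=\frac1N\sum_{i=2}^Nc_i\big(\varphi_iy_i+\gamma\Phi_i\big).
\]
For every $\eps\in(0,1]$, Young's inequality gives
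\begin{equation}\label{Fsize}
\frac1N\sum_i\Big((1+|r_i|)|y_i|+\gamma(1+r_i^2)\Big)\lesssim\eps\cM+\frac{\Gamma}{\eps N}\sum_i(1+e_i).
\end{equation}
The left side controls $|F|$, so $F$ is tame. Choosing first $\eps$ and then $\eps_0$ small, we also obtain
\begin{equation}\label{Fexp}
\log\av{e^{2|F|}}\lesssim\cE .
\end{equation}

\begin{lemma}\label{corrector}
$\displaystyle(\partial_t+N\cG_t)F\approx\sum_{i=2}^Nc_i\Big(\tfrac12\varphi_i'(\xi_i-\xi_{i-1})^2-a_i\varphi_i\Big).$
\end{lemma}

\begin{proof}
By \eqref{LY},
\[
(\partial_t+N\cG_t)F=\sum_B\sum_{i\in B}c_i\Big(\varphi'_i\nabla p_i\,y_i
-\psi'(Y_i/\ell)\varphi_i(a_i-\bar a_B)+\gamma\varphi_i(\nabla p_i+Sy_i)\Big)+R .
\]
The term $R$ collects the time derivatives of $c_i\varphi_i$ and $c_i\Phi_i$ at fixed $r_i$, and the error in \eqref{LY}. By Lemma \ref{stein} it obeys the bound \eqref{Fsize}, so it is tame. We treat the other three terms in turn.

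\emph{First term.} Write
\[
c_i\varphi_i'\nabla p_i\,y_i=G_i+\tfrac12c_i\varphi_i'\nabla p_i\,(y_i-y_i\circ\pi_i),\qquad
G_i=\tfrac12c_i\varphi_i'\nabla p_i\,(y_i+y_i\circ\pi_i).
\]
The family $(G_i)$ is odd, and by \eqref{SY}
\[
\ell^{-2}G_i^2\lesssim(\nabla p_i)^2\min(M_B,1)^2+(\nabla p_i)^2\min\big(1,\ell^{-2}(\nabla p_i)^2\big).
\]
On good blocks $(\nabla p_i)^2\lesssim\ell$. Hence \eqref{blocks} gives $\ell^{-2}\sum_iG_i^2\lesssim\cM+\cH/\ell$, which is tame. The difference $y_i-y_i\circ\pi_i$ equals $(1-|B|^{-1})\nabla p_i$ on good blocks, and is always at most $|\nabla p_i|$ in absolute value. Since $\nabla p_i=\xi_i-\xi_{i-1}+O(1/N)$, the first term is
\[
\approx\tfrac12\sum_ic_i\varphi_i'(\xi_i-\xi_{i-1})^2 .
\]

\emph{Second term.} A good block contributes
\[
-\sum_{i\in B}c_ia_i\varphi_i+\bar a_B\sum_{i\in B}c_i\varphi_i=-\sum_{i\in B}c_ia_i\varphi_i+O(\ell M_B^2).
\]
On any block,
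\[
\sum_{i\in B}|\varphi_i|\big(|a_i|+|\bar a_B|\big)\lesssim E_B^{\,d}.
\]
Under \eqref{Q} this follows from the Cauchy--Schwarz inequality. In general it follows from $|\varphi_i|\lesssim E_B^{1/2}$ and $\sum_B|a_i|\lesssim E_B$. So the second term is $\approx-\sum_ic_ia_i\varphi_i$.

\emph{Third term.} On a good block, \eqref{SY} gives $\nabla p_i+Sy_i=|B|^{-1}\sum_{j\in B}\nabla p_j$. So the good blocks contribute $\sum_jG_j$, where
\[
G_j=\gamma\chi_B\,\overline{(c\varphi)}_B\,\nabla p_j\qquad(j\in B).
\]
This family is odd. Since $\gamma\le\ell$, we have $\ell^{-2}\sum_jG_j^2\lesssim\sum_B\chi_B\ell M_B^2\lesssim\cM$. On a hot block we use $|Sy_i|\le|\nabla p_i|+|B|^{-1}\sum_{j\in B}|\nabla p_j|$, which shows that its contribution is $O(\gamma E_B)$. So the third term is negligible.
\end{proof}

We subtract the two lemmas. By \eqref{fd},
\begin{multline*}
W_i-\tfrac12\varphi_i'(\xi_i-\xi_{i-1})^2+a_i\varphi_i\\
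=\varphi_i'\xi_{i-1}\xi_i-\tfrac12\widetilde{\varphi_i'}\,\big(\xi_i^2+\xi_{i-1}^2-2\theta_i\big)
+\tfrac12\av{\varphi_i'}(\xi_i^2-\xi_{i-1}^2).
\end{multline*}
The increments in $i$ of $c_i\av{\varphi'_i}$ and of $\theta_i$ are $O(1/N)$. A summation by parts therefore shows that the last term, multiplied by $c_i$ and summed, is tame. We arrive at
\begin{equation}\label{quadratic}
\begin{split}
(\partial_t+N\cG_t)\Psi\approx{}&-\sum_{i=2}^Nb_ia_i\xi_{i-1}+\sum_{i=2}^Nc_i\varphi_i'\xi_{i-1}\xi_i\\
&-\frac12\sum_{i=2}^Nc_i\widetilde{\varphi_i'}\,\big((\xi_i^2-\theta_i)+(\xi_{i-1}^2-\theta_{i-1})\big).
\end{split}
\end{equation}
Every term is now a product of two centred factors, at least one of which is a function of a single momentum.

\subsubsection{Replacement of the quadratic terms}

\begin{lemma}\label{currents}
The sums $\sum_ib_ia_i\xi_{i-1}$ and $\sum_ic_i\varphi_i'\xi_{i-1}\xi_i$ are negligible.
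\end{lemma}

\begin{proof}
A hot block contributes $O(E_B^{\,d})$ to either sum, by the argument used for the second term in Lemma \ref{corrector}.

Let $B$ be a block other than the last, and let $J$ consist of the $\ell$ sites following $B$. Write the contribution of $B$ as $\sum_{i\in B}X_i\xi_{k_i}$, where $(X_i,k_i)$ is $(b_ia_i,i-1)$ or $(c_i\varphi_i'\xi_{i-1},i)$. Put $\varpi_j=\ell^{-1}\#\{k\in J:k\ge j\}$. For $k\le\max B$,
\[
\bar\xi_J-\xi_k=\sum_{j>k}\varpi_j(\xi_j-\xi_{j-1}).
\]
Therefore
\[
\sum_{i\in B}X_i\xi_{k_i}=\bar\xi_J\sum_{i\in B}X_i-\sum_{j\in B\cup J}Z_j\big(\nabla p_j-(v_j-v_{j-1})\big),
\qquad Z_j=\varpi_j\sum_{i\in B,\,k_i<j}X_i .
\]
We have $|Z_j|\le\ell M_B$, and $Z_j$ does not depend on $p_{j-1}$ or $p_j$. Thus $G_j^B=-\chi_BZ_j\nabla p_j$ is odd, and
\[
\ell^{-2}\sum_j(G^B_j)^2\lesssim\chi_BM_B^2E_B\lesssim\chi_B\ell M_B^2 .
\]
The remaining terms are
\[
O\big(\ell M_B^2+\ell^2M_B/N\big)=O\big(\ell M_B^2+\ell^3/N^2\big).
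\]

For the last block, let $J$ be the $\ell$ sites preceding it. Write its contribution as $\sum_{i\in B}X_i\xi_{i-1}$, with $X_i=b_ia_i$ or $X_i=c_i\varphi_i'\xi_i$, and use
\[
\xi_k-\bar\xi_J=\sum_{j\le k}\ell^{-1}\#\{k'\in J:k'<j\}\,(\xi_j-\xi_{j-1}),\qquad k\ge\max J .
\]
The coefficient of $\nabla p_j$ now involves only the $X_i$ with $i>j$. So it does not depend on $p_{j-1}$ or $p_j$, and the same bounds hold.

Each bond is used by at most three blocks. Summing over the good blocks, \eqref{blocks} bounds all the errors by $C(\cM+\ell^2/N)$, which is tame.
\end{proof}

For the kinetic energy, the same argument would produce fourth moments of the momenta, which are not tame. We avoid them by moving a fast particle over a shorter distance.

\begin{lemma}\label{kinetic}
Let $A_i=O(1)$ be functions of the elongations that are independent and centred under $\hat g_t$. Then $\sum_iA_i(\xi_i^2-\theta_i)$ is negligible.
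\end{lemma}

\begin{proof}
For $m\ge0$, let $q_{i,m}(p)$ be the function
\[
\big((p-v_i)^2-\theta_i\big)\one\{2^m\le1+p^2<2^{m+1}\}
\]
minus its mean at site $i$. Then $\sum_mq_{i,m}(p_i)=\xi_i^2-\theta_i$. Since the means decay faster than any power of $2^{-m}$,
\begin{equation}\label{qbounds}
\begin{gathered}
|q_{i,m}|\lesssim2^m,\qquad|q_{i,m}-q_{i-1,m}|\lesssim2^m/N,\\
\sum_m|q_{i,m}(p)|\lesssim1+p^2,\qquad\sum_m8^m|q_{i,m}(p)|\lesssim(1+p^2)^4 .
\end{gathered}
\end{equation}
Let $\mathcal P_m$ be a partition of $\{1,\dots,N\}$ into intervals with lengths in $[k_m,2k_m)$, where $k_m=\lceil16^{-m}\ell\rceil$. It has at most $16^mN/\ell$ members. Let $I_m(j)$ be the member containing $j$, and put
\[
\mu_j=\sum_m8^{-m}M_{I_m(j)}(A).
\]
By the Cauchy--Schwarz inequality,
\[
\sum_j\mu_j^2\le2\sum_m32^{-m}\sum_{I\in\mathcal P_m}|I|M_I(A)^2 .
\]
Apply H\"older's inequality with weights proportional to $32^{-m}$, and then Lemma \ref{ld}(3), noting that $M_I(A)\lesssim1$. This gives
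\begin{equation}\label{mu}
\log\big\langle e^{\sum_j\mu_j^2/C}\big\rangle\lesssim\sum_m32^{-m}16^mN/\ell\lesssim\cE .
\end{equation}
So $\sum_j\mu_j^2$ is tame.

Let $Z_{j,m}=\sum_{i\in I_m(j),\,i<j}(A_i-\bar A_{I_m(j)})$. It vanishes when $k_m=1$, and so in all cases
\[
|Z_{j,m}|\lesssim16^{-m}\ell\,M_{I_m(j)}(A).
\]
Summation by parts in each interval gives
\[
\sum_iA_i(\xi_i^2-\theta_i)=\sum_iR_i-\sum_{j\ge2}\sum_mZ_{j,m}\big(q_{j,m}(p_j)-q_{j-1,m}(p_{j-1})\big),
\]
where $R_i=\sum_m\bar A_{I_m(i)}\,q_{i,m}(p_i)$. The family
\[
G_j=-\sum_mZ_{j,m}\big(q_{j,m}(p_j)-q_{j,m}(p_{j-1})\big)
\]
is odd. By \eqref{qbounds}, $|G_j|\lesssim\ell\mu_j$, so $\ell^{-2}\sum_jG_j^2$ is tame. Replacing $q_{j-1,m}$ by $q_{j,m}$ costs
\[
O\Big(\frac\ell N\sum_j\mu_j\Big)=O\Big(\sum_j\mu_j^2+\frac{\ell^2}N\Big),
\]
which is tame too.

It remains to treat $\sum_iR_i$. Given the elongations, the $R_i$ are independent and centred. By \eqref{qbounds}, both $|R_i|\lesssim1+p_i^2$ and $|R_i|\lesssim\mu_i(1+p_i^2)^4$. From $e^x\le1+x+x^2e^{|x|}$ we see that the conditional expectation of $e^{sR_i}$ is at most $e^{Cs^2\mu_i^2}$ for small $|s|$. By \eqref{mu}, $\sum_iR_i$ is tame.
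\end{proof}

\subsubsection{Proof of the one block estimate}

\begin{proof}[Proof of Theorem \ref{oneblock}]
Apply Lemma \ref{currents} to the first line of \eqref{quadratic}. Apply Lemma \ref{kinetic} to the second line, once with $A_i=c_i\widetilde{\varphi'_i}$ and once with $A_i=c_{i+1}\widetilde{\varphi'_{i+1}}$, setting $A_1=0$ and $A_N=0$ respectively. We obtain
\[
(\partial_t+N\cG_t)\Psi=\sum_jG_j+R+O\big((1+\gamma)\cB\big)
\]
with $(G_j)$ odd, and with
\[
\cQ:=|R|+\ell^{-2}\sum_jG_j^2+\cM+|F|+|\log(\hat g/g)|
\]
tame. All these functions are locally bounded. Together with \eqref{Fexp}, this proves (a) and (b). Property (c) follows from \eqref{blocks} and the sentence containing it.

For (d), let $j\in B$. By \eqref{SY} and the definition of $\hat g$,
\[
|\Psi\circ\pi_j-\Psi|\lesssim\hat e_j/N,\qquad\hat e_j=1+e_{j-1}+e_j+E_B/\ell .
\]
Now $\sum_j\hat e_j\lesssim N+\cH$, and $\hat e_j\lesssim E_B\lesssim\ell+\cM$. This gives (d).
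\end{proof}

We still have to prove \eqref{enb}. The argument is that of \cite{beo}.

\begin{lemma}\label{energy}
Along every trajectory, $\cH(\omega_t)\lesssim N+\cH(\omega_0)$ for $t\le T$.
\end{lemma}

\begin{proof}
The exchanges preserve $\cH$ and $\sum_ir_i$. Between exchanges,
\[
\frac d{dt}\Big(\cH-\tau(t)\sum_ir_i\Big)=-\tau'(t)\sum_ir_i .
\]
Since $\sum_i|r_i|\le\eps\cH+C_\eps N$ for every $\eps>0$, Gronwall's lemma gives the claim.
\end{proof}

\section{Optimality}\label{sec:opt}

In this section $V(r)=r^2/2$ and $\tau=0$. Then $\mathfrak r=\sigma$ and $\mathfrak e=\sigma^2/2+\theta$. The dynamics is linear: $\omega_t=O_t\omega_0$, where $O_t$ is a random orthogonal matrix independent of $\omega_0$. Moreover
\[
\E\,O_t=e^{tN(A+\gamma\Delta)} .
\]
Here $A(r,p)=(p_i-p_{i-1},\,r_{i+1}-r_i)_i$, with $p_0=r_{N+1}=0$, is antisymmetric, and $\Delta$ is the Neumann Laplacian acting on $p$.

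Fix a smooth profile $\theta(x)\ge1$ with $\theta=1$ on $[0.4,0.5]$ and $\theta=2$ on $[0.6,0.8]$. With $\sigma=v=0$ it is a stationary solution of \eqref{euler}.

\begin{proposition}\label{lower}
For this solution there is $c>0$ such that, for $N\ge1/c$ and $\gamma\le cN$,
\[
H_N(1/4)\ge c\min\big(N,\sqrt{N/\gamma}\big).
\]
\end{proposition}

So the bound of Theorem \ref{entropy} is attained for $1/N\le\gamma\le N^{1/3}$. The reason is that waves longer than $\sqrt{N\gamma}$ cross the chain almost undamped, and carry their initial temperature with them. The same waves cause the energy superdiffusion studied in \cite{jko}.

\begin{proof}
Let $\Lambda=\lceil K_2(1+\sqrt{N\gamma})\rceil$, with $K_2$ a large constant. For $c$ small, we can choose $n\gtrsim N/\Lambda$ unit vectors $u\in\R^{2N}$ with disjoint supports in $[0.4N,0.5N]$, with zero momentum components, and with $|Au|\lesssim1/\Lambda$. Sine bumps of length $\Lambda$ will do. Under $g_t=g_0$ the variables $u\cdot\omega$ are independent standard Gaussians. We claim that each satisfies
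\begin{equation}\label{variance}
\E(u\cdot\omega_{1/4})^2\ge5/4 .
\end{equation}
The entropy inequality, applied to $\frac1{10}\sum_u(u\cdot\omega)^2$, then gives
\[
H_N(1/4)\ge n\big(\tfrac18+\tfrac12\log\tfrac45\big)\ge n/100,
\]
which proves the proposition.

To prove \eqref{variance}, consider first the undamped wave $z(t)=e^{tNA}u=(r,p)$. It satisfies $|z|=1$ and $|Az|\lesssim1/\Lambda$. Put
\[
w_i=(r_i-p_i)^2+r_i\nabla p_i,\qquad j_i=2p_ir_{i+1}-p_i^2-r_ir_{i+1}.
\]
A direct computation gives $\dot w_i=N(j_i-j_{i-1})$ for $2\le i<N$, and
\[
\sum_i|w_i+j_i|\lesssim|z||Az|\lesssim1/\Lambda .
\]
Take a smooth $J$ with $0\le J\le1$, equal to $1$ on $[0.4,0.5]$ and supported in $(0.35,0.55)$. Summation by parts gives
\[
\frac d{dt}\sum_iJ(i/N-t)\,w_i=O(1/\Lambda),\qquad t\le1/4 .
\]
The sum equals $1$ at time $0$, and $w_i\le2(r_i^2+p_i^2)+|r_i\nabla p_i|$. Hence at time $1/4$ the squared norm of $z$ on the sites where $\theta=2$ is at least $1/2-O(1/\Lambda)$.

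Now let $m(t)=e^{tN(A+\gamma\Delta)}u$. A superscript $p$ denotes momentum components, and gradients are taken over the bonds $j=2,\dots,N$. Then
\[
\frac d{dt}|m-z|^2=-2N\gamma\,\nabla(m^p-z^p)\cdot\nabla m^p\le\frac{N\gamma}2|\nabla z^p|^2\lesssim K_2^{-2}.
\]
For $K_2$ large, the squared norm of $m(1/4)$ on $\{\theta=2\}$ is therefore at least $1/4$.

Finally, $\E\,O_t^{T}u=e^{tN(-A+\gamma\Delta)}u$ is $m(t)$ with the momenta reversed. Write $|\cdot|_i$ for the norm of the two components at site $i$. By Jensen's inequality, at $t=1/4$,
\[
\E(u\cdot\omega_t)^2=\sum_i\theta(i/N)\,\E|O_t^{T}u|_i^2\ge1+\sum_{\theta(i/N)=2}|m(t)|_i^2\ge\frac54 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
Sufficiency is Theorem \ref{main}(i). For necessity, note that $\cH/N$ is bounded in $L^2(\PP)$. So convergence of the profiles in probability implies convergence of their means.

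Suppose first that $N\gamma_N$ is bounded along a subsequence, and use the stationary solution above. Lemma \ref{FK} with $G_j=0$ and Jensen's inequality give $\E\log f_t(\omega_t)\le\E\log g_0(\omega_0)$. With Proposition \ref{lower}, this yields
\[
\E\sum_i\beta(i/N)\big(e_i(1/4)-e_i(0)\big)\ge H_N(1/4)\gtrsim N .
\]
So the energy profile does not converge to the stationary one.

Suppose next that $\gamma_N/N$ is bounded below along a subsequence. Consider the solution
\[
\sigma=\cos\frac{\pi x}2\cos\frac{\pi t}2,\qquad v=-\sin\frac{\pi x}2\sin\frac{\pi t}2,\qquad\theta=1 .
\]
The mean $m(t)=\E\,\omega_t$ satisfies $\dot m^r_j=N\nabla m_j^p$ and $\frac d{dt}|m|^2=-2N\gamma|\nabla m^p|^2$. Hence
\[
\frac1N\sum_{j=2}^N\big(m_j^r(1)-m_j^r(0)\big)^2\le\frac N{2\gamma}\cdot\frac{|m(0)|^2-|m(1)|^2}N .
\]
If the profiles converged at time $1$, then $m(1)$ would converge weakly to $(0,-\sin\frac{\pi x}2)$. Weak lower semicontinuity would give
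\[
\liminf|m(1)|^2/N\ge1/2=\lim|m(0)|^2/N,
\]
so the right side would tend to $0$. For the same reason, the lower limit of the left side would be at least $\int_0^1\cos^2\frac{\pi x}2\,dx=1/2$. This is a contradiction.
\end{proof}

\end{document}
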